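\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Zig-zag instability of a nematic Ising wall near and far from the
Fr\'eedericksz transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the zig-zag instability of a splay-bend Ising wall directly from
the Frank energy. For any field and any elastic constants, the critical
twist constant is given by a variational formula. Near the Fr\'eedericksz
transition we obtain the dispersion relation at every wave number, the
complete stability boundary, and the three coefficients of the Cahn-Hilliard
equation, which correct the published ones. Far from the transition, in the
thick-cell limit, the threshold in a magnetic field reduces to a quadrature
and is $K_2=0.425K$ for $K_1=K_3=K$. For $K_1\le K_3\le2K_1$ we prove that
long undulations are the first to grow, and that the straight wall is an
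absolute minimum of the energy when $K_2\ge(2K_1+K_3)/6$.
\end{abstract}

\maketitle

An interface whose energy depends strongly enough on its orientation breaks
up into facets \cite{herring}. The walls that separate oppositely tilted
domains of a nematic \cite{helfrich,brochard} provide an example, observed in
homeotropic cells \cite{epje,ccg,nagaya} and in cells with in-plane
electrodes \cite{andrade}. Chevallard, Clerc, Coullet and Gilli \cite{ccg}
traced this zig-zag to the low cost of twist and described it by a
Cahn-Hilliard equation. Their calculation needs a field close to the
Fr\'eedericksz threshold and a very small twist constant, whereas their
experiments satisfy neither condition. To our knowledge no threshold has since
been derived without these assumptions. In this letter we give a criterion
that needs neither of them, and we solve the stability problem at both ends of
the range of fields. The reductions to an interface equation and to an
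envelope equation are asymptotic expansions, for which we give no error
bounds. The statements in italics are proved exactly for the energy or
equation to which they refer.

Consider first a wall $x=P(y,t)$ in a relaxational system that is invariant
under translations and under the reflections of $x$ and $y$. Let $M$ be the
squared norm of its translation mode and $\gamma_1$ the viscosity. Write the
energy of a straight wall of slope $p$, per unit length along $y$, and the
decay rate $\lambda/\gamma_1$ of an undulation of wave number $q$, as
\begin{equation}
\sigma(p)=\sigma(0)+M\Big(\frac{D_1}{2}p^2+\frac{D_2}{12}p^4+\dots\Big),
\qquad \lambda(q)=D_1q^2+D_3q^4+\dots\label{defD}
\end{equation}
Suppose that $D_1$ is small and that all other modes are damped. On the scales
$y\sim|D_1|^{-1/2}$, $t\sim D_1^{-2}$, these modes follow $P$. Up to total
derivatives and to fourth order in $\partial_y$, symmetry allows only the
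energy $\int[\sigma(P_y)+\frac12MD_3P_{yy}^2]\,dy$. Hence
\begin{equation}
\gamma_1P_t=D_1P_{yy}+D_2P_y^2P_{yy}-D_3P_{yyyy},\label{CH}
\end{equation}
which is the Cahn-Hilliard equation for $P_y$ used in \cite{epje,ccg}. If
$D_2,D_3>0$, facets with $P_y^2=-3D_1/D_2$ appear when $D_1<0$. One must
therefore find where $D_1$ vanishes, show that no other wave number becomes
unstable earlier, and determine the signs of $D_2$ and $D_3$.

We now take a cell $|z|<d/2$ with strong homeotropic anchoring, in uniform
fields $H\vec e_x$ and $E\vec e_z$, and we neglect backflow. With
$h=\chi_aH^2$ and $g=\epsilon_aE^2\ge0$, the energy is
\begin{equation}
F=\frac12\int K_1(\nabla\cdot\vec n)^2+K_2(\vec n\cdot\nabla\times\vec n)^2
+K_3|(\vec n\cdot\nabla)\vec n|^2-hn_x^2-gn_z^2 .\label{frank}
\end{equation}
Put $\vec n=(s\cos\psi,\sin\psi,c\cos\psi)$, where $s=\sin\theta$ and
$c=\cos\theta$. With $\partial_\parallel=s\partial_x+c\partial_z$ and
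$\partial_\perp=c\partial_x-s\partial_z$,
\begin{align}
\nabla\cdot\vec n&=\cos\psi\,(\partial_\perp\theta+\psi_y)
-\sin\psi\,\partial_\parallel\psi,\nonumber\\
\vec n\cdot\nabla\times\vec n&=\partial_\perp\psi
+\sin\psi\cos\psi\,\partial_\parallel\theta-\cos^2\!\psi\,\theta_y,
\label{strains}\\
|(\vec n\cdot\nabla)\vec n|^2&=\cos^2\!\psi\,
(\cos\psi\,\partial_\parallel\theta+\sin\psi\,\theta_y)^2
+(\cos\psi\,\partial_\parallel\psi+\sin\psi\,\psi_y)^2 .\nonumber
\end{align}
By an Ising wall we mean an equilibrium $\psi=0$, $\theta=\theta(x,z)$ that
is smooth up to the plates, odd in $x$ and positive for $x>0$, and that tends
exponentially, with its derivatives, to the Fr\'eedericksz states
$\pm\theta_\infty(z)$. It contains no twist, so it does not depend on $K_2$.
For $K_1=K_3$ it obeys the elliptic sine-Gordon equation, and Lamb's
separation of variables \cite{lamb} gives it at every field above threshold:
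\[
\tan\frac{\theta}{2}=\tanh\Big(\frac{x\sin\theta_\infty(0)}{2\xi}\Big)
\tan\frac{\theta_\infty(z)}{2},\qquad \xi^2=\frac{K_1}{h-g}.
\]

Perturb $\theta$ by $\alpha(x,z)\sin qy$ and $\psi$ by $v(x,z)\cos qy$.
Expanding (\ref{strains}) to second order and integrating by parts, one finds
that the change of energy is proportional to
\begin{equation}
Q_q=A(\alpha)+B_0(v)+2q\langle v,\Gamma\alpha\rangle+K_1q^2\|v\|^2
+K_2\|Tv-q\alpha\|^2 .\label{Q0}
\end{equation}
The scalar product is that of $L^2(dx\,dz)$. The form $A$ is the second
variation among planar fields, which has the zero mode $\theta_x$, and
\begin{gather*}
\Gamma\alpha=(K_1+K_3)\,\alpha\,\partial_\parallel\theta
-K_1\partial_\perp\alpha,\qquad
Tv=\partial_\perp v+v\,\partial_\parallel\theta,\\
B_0(v)=\int K_3(\partial_\parallel v)^2
-2K_1(\partial_\perp\theta)\,v\,\partial_\parallel v
+\big[g+(h-g)s^2-K_1(\partial_\perp\theta)^2
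-2K_3(\partial_\parallel\theta)^2\big]v^2 .
\end{gather*}
Setting $B(v)=B_0(v)+K_2\|Tv\|^2$, we can also write
\begin{gather}
Q_q=A(\alpha)+B(v)+2q\langle v,C\alpha\rangle
+q^2\big(K_2\|\alpha\|^2+K_1\|v\|^2\big),\label{Q}\\
C\alpha=(K_1+K_3-2K_2)\,\alpha\,\partial_\parallel\theta
-(K_1-K_2)\,\partial_\perp\alpha .\nonumber
\end{gather}
A slow undulation has $\alpha\simeq\theta_x$ and $v=O(q)$, and it forces only
functions $v$ that are odd in $x$. With $M=\|\theta_x\|^2$ and
$J(v)=B_0(v)+2\langle v,\Gamma\theta_x\rangle$, the stiffness is therefore
\begin{equation}
MD_1=\inf_{v\ {\rm odd}}\big[J(v)+K_2\|Tv-\theta_x\|^2\big]
=K_2M+\inf_{v\ {\rm odd}}\big[B(v)+2\langle v,C\theta_x\rangle\big].
\label{D1}
\end{equation}
Neither $J$ nor $T$ depends on $K_2$, and this leads to a general criterion.

{\it For every Ising wall, whatever $K_1$, $K_3$, $d$ and the fields,
$D_1<0$ if and only if $K_2<K_c$, where
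\begin{equation}
K_c=\sup_{v\ {\rm odd},\ J(v)<0}\ \frac{-J(v)}{\|Tv-\theta_x\|^2}
\in(0,\infty].\label{Kc}
\end{equation}
For $K_2<K_c$ the wall is unstable at all sufficiently small $q\neq0$.}

The equivalence follows from (\ref{D1}), and the instability from
\[
Q_q(\theta_x,qv)=q^2\big[J(v)+K_2\|Tv-\theta_x\|^2\big]+K_1q^4\|v\|^2 .
\]
To see that $J$ takes negative values, it suffices to show that the odd
function $\Gamma\theta_x$ is not identically zero. Let
$\beta(x)=\theta_z(x,-d/2)$. If $\Gamma\theta_x\equiv0$, its first order in
$z+d/2$ gives $K_1\beta''=(2K_1+K_3)\beta\beta'$. Since $\beta(0)=0$ and
$\beta'(0)\ge0$, the solution either vanishes identically or blows up at
finite $x$. Both are impossible, because $\beta$ is smooth and tends to
$\theta_\infty'(-d/2)\ne0$.

At $K_2=K_c$, let $v_1$ be the minimizer in (\ref{D1}). Inserting
$\alpha=\theta_x+q^2\alpha_2$ and $v=qv_1+O(q^3)$ in (\ref{Q}) gives
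\begin{equation}
MD_3=K_1\|v_1\|^2+\min_{\alpha_2\perp\theta_x}
\big[A(\alpha_2)+2\langle v_1,C\alpha_2\rangle\big].\label{D3}
\end{equation}

Let us first examine the regime of \cite{ccg}. Put $k=\pi/d$ and
\[
\varepsilon=h-g-K_3k^2,\qquad a_1=g+K_3k^2,\qquad a_2=g+4K_3k^2 .
\]
The relevant scaling is $\theta\sim\partial_x\sim\varepsilon^{1/2}$,
$\psi\sim K_2\sim\varepsilon$, $\partial_y\sim1$. To order $\varepsilon^2$,
the integrand of (\ref{frank}) is, up to a constant,
\begin{multline*}
K_1(\theta_x-\theta\theta_z+\psi_y)^2+K_2\theta_y^2
+K_3\big[(1-\theta^2)\theta_z^2+2\theta\theta_x\theta_z
+2\psi\theta_y\theta_z+\psi_z^2\big]\\
-(h-g)(\theta^2-\theta^4/3)+g\psi^2 .
\end{multline*}
We take $\theta=Z(x,y)\cos kz$, since the higher harmonics of $\theta$
contribute only at order $\varepsilon^3$. Exactly two harmonics of $\psi$ are
then forced, $\psi=Y_1\cos kz+Y_2\sin2kz$, and they are of the same order.
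Twice the average over $z$ is, up to a $y$-derivative,
\begin{multline*}
K_1(Z_x+\partial_yY_1)^2+a_1Y_1^2+K_1(\partial_yY_2)^2+a_2Y_2^2
+(K_1+\tfrac12K_3)kZ^2\partial_yY_2\\
+K_2Z_y^2-\varepsilon Z^2+\tfrac14K_1k^2Z^4 .
\end{multline*}
The fast variables $Y_1,Y_2$ enter quadratically and can be eliminated
without expanding in $\partial_y$. With $R_j=(1-K_1\partial_y^2/a_j)^{-1}$
and $\Lambda=(1+K_3/2K_1)^2$, the envelope equation is
\begin{equation}
\gamma_1Z_t=\varepsilon Z+K_2Z_{yy}+K_1R_1Z_{xx}
-\tfrac12K_1k^2\,Z\,(1-\Lambda+\Lambda R_2)\,Z^2 .\label{env}
\end{equation}
Its wall is $Z=Z_0\tanh X$, with $Z_0^2=2\varepsilon/K_1k^2$ and
$X=x\sqrt{\varepsilon/2K_1}$.

{\it The wall of Eq.~(\ref{env}) is linearly stable at all wave numbers if
and only if $K_2\ge\max(K_z,K_s)$, where
\begin{equation}
K_z=\frac{2K_1\varepsilon}{5}\Big(\frac1{a_1}+\frac{\Lambda}{a_2}\Big),
\qquad K_s=\frac{K_3^2\,\varepsilon}{2K_1a_2}.\label{KzKs}
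\end{equation}
When $K_z>K_s$, as is always the case for $K_3\le2K_1$, the instability sets
in at $q=0$.}

Here $K_z$ is the zig-zag threshold. Below $K_s$ the domains themselves break
into stripes, a known instability \cite{cladis,allender,inhom}. For the proof,
introduce
\[
\omega=\frac{a_1}{a_2},\quad \eta=\Lambda\omega,\quad
r=\frac{K_1q^2}{a_1},\quad G=\frac{K_2a_1}{K_1\varepsilon},\quad
U=3-\frac{2\eta r}{1+\omega r}.
\]
The two thresholds become $G_z=\frac25(1+\eta)$ and
$G_s=2\omega(\sqrt\Lambda-1)^2$. The linearized operator, divided by
$-\varepsilon$, is
\[
-\frac{\partial_X^2}{2(1+r)}+U\tanh^2X+Gr-1 ,
\]
which is of P\"oschl-Teller type for every $q$. For $U>0$ its ground state is
$\cosh^{-\ell}X$ with $\ell(\ell+1)=2(1+r)U$. The bottom of the spectrum is
thus
\begin{equation}
\lambda(q)=\varepsilon\,(Gr-1+f),\qquad 2(1+r)f^2+f=U,\quad f>0 .
\label{disp}
\end{equation}
For $U\le0$ the same formula for $\lambda$ holds with $f=U$.

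Since $f=1-G_zr+O(r^2)$, stability requires $G\ge G_z$. Since $f\le U$, it
also requires $U\ge1-Gr$ for all $r$, which is equivalent to $G\ge G_s$.

Conversely, suppose that $G=G_z\ge G_s$. If $Gr\ge1$, then
$f\ge\min(U,0)\ge1-Gr$. If $Gr<1$, we use the identity
\begin{equation}
U-2(1+r)(1-Gr)^2-(1-Gr)
=2r^2\Big[\frac{\eta\omega}{1+\omega r}+G(2-G)-G^2r\Big].\label{ident}
\end{equation}
The bracket decreases with $r$, and at $r=1/G$ it equals
$G^2(1+\frac32\omega-G)/(G+\omega)$. This value is nonnegative. Indeed
$G_z\ge G_s$ reads $1\ge\omega(4\Lambda-10\sqrt\Lambda+5)$, whence
\begin{equation}
\tfrac52\big(1+\tfrac32\omega-G_z\big)=\tfrac32+\tfrac{15}{4}\omega-\eta
\ge5\omega\big(\sqrt\Lambda-\tfrac32\big)^2\ge0 .\label{etabound}
\end{equation}
So $f>1-Gr$ for $0<r<1/G$, and the wall is stable. If $G_z>G_s$, the same
inequalities give $\lambda>0$ for all $q\neq0$. This case includes
$\sqrt\Lambda\le2$, because $\omega<1$.

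If instead $K_s>K_z$, decrease $a_1$ at fixed $a_2$ until $K_z=K_s$. This
leaves $K_s$ unchanged and can only lower $\lambda(q)$. The argument above
holds for any $\omega>0$, so the wall is stable at $K_2=K_s$. Finally,
$\lambda$ increases with $K_2$, which completes the proof.

The coefficients of (\ref{CH}) can now be computed. By (\ref{disp}) and
(\ref{ident}), the $r^2$ term of $f$ is
$\frac25[\eta\omega+G_z(2-G_z)]\,r^2$, which gives $D_3$. For $D_2$, take a
wall $Z=Z_0u(X)$ with $x$ replaced by $x+py$, and put
$j=\varepsilon p^2/2a_1$. To order $j^2$, $4\sigma/3K_1M$ is the minimum of
\[
\int\Big\{\tfrac12u'^2+\tfrac12(1-u^2)^2
+j\big[Gu'^2-\tfrac12u''^2-\tfrac12\eta\,(u^2)'^{\,2}\big]
+\tfrac12j^2\big[u'''^2+\eta\omega\,(u^2)''^{\,2}\big]\Big\}dX .
\]
Use $u$ as the variable and write $u'=w_0+jw_1$, with $w_0=1-u^2$. The
coefficient of $j^2$ is
\[
\int_{-1}^1\Big[\frac{w_1^2}{2w_0}+w_1S
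+\frac{1+\eta\omega}{2}\,w_0(6u^2-2)^2\Big]du,\qquad
S=G-2+(4-2\eta)u^2 .
\]
Its minimum is reached for $w_1=-w_0S$. At $G=G_z$ it equals
$\frac{32}{21}(1+\eta\omega)-\frac{32}{75}-\frac{64}{525}(2-\eta)^2$.
Collecting these results,
\begin{align}
D_1&=K_2-\frac{2K_1\varepsilon}{5a_1}(1+\eta),\nonumber\\
D_2&=\frac{24K_1\varepsilon^2}{175a_1^2}
\big(10+8\eta-2\eta^2+25\eta\omega\big),\label{coef}\\
D_3&=\frac{2K_1^2\varepsilon}{125a_1^2}
\big(16+12\eta-4\eta^2+25\eta\omega\big).\nonumber
\end{align}
Inequality (\ref{etabound}) gives $4\eta^2\le6\eta+15\eta\omega$. Both $D_2$
and $D_3$ are therefore positive whenever the zig-zag precedes the stripes.

In the present units, the values printed in \cite{ccg} are
\[
D_1=K_2-\frac{2K_1\varepsilon}{5a_1}+\frac{3K_3\varepsilon}{20K_1k^2},\qquad
D_2=\frac{24K_1\varepsilon^2}{7a_1^2},\qquad
D_3=\frac{2K_1^2\varepsilon}{5a_1^2}.
\]
The last term of this $D_1$ cannot be correct, because the first harmonic
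alone, used as a trial function in (\ref{D1}), already gives
$D_1\le K_2-2K_1\varepsilon/5a_1$. The other two values are what our
calculation yields if one drops both $Y_2$ and the deformation of the wall
profile. For $K_1=K_3=K$ and $E=0$, the threshold is
$K_z=\frac58K(H^2/H_c^2-1)$, which is $2.5$ times the published one. In this
particular case the two corrections to $D_3$ happen to cancel.

We turn to the opposite limit $d\gg\xi$, in which no elastic constant need be
small. We leave out the boundary layers at the plates, so that the wall
becomes Helfrich's splay-bend wall \cite{helfrich} in an unbounded nematic.
Take units with $K_1=h-g=1$, and put
\[
K_2=1-\delta,\quad K_3=1+\nu,\quad \kappa=1+\nu s^2,\quad
\rho=\kappa^{-1/2}.
\]
The wall obeys $\theta'=c\rho$, and $s$ runs from $-1$ to $1$. Translations
and, for $g=0$, rotations about $\vec H$ provide the positive zero modes
$\theta'$ of $A$ and $c$ of $B$. Factoring them out gives
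\begin{equation}
A(\theta'u)=\int c^2u_x^2\,dx,\qquad
B(c\varphi)=\int c^2\big[(K_3s^2+K_2c^2)\varphi_x^2+g\varphi^2\big]dx .
\label{AB}
\end{equation}
Moreover $C\alpha=(2\delta+\nu)s\theta'\alpha-\delta c\,\alpha_x$. Define
\[
\zeta(s)=\frac1{\rho c^3}\int_{|s|}^1\tau\sqrt{1-\tau^2}\,\rho(\tau)\,d\tau .
\]
Then $(\zeta c^2\theta')'=-sc\theta'^2$, and $0\le\zeta\le\frac13$ if
$\nu\ge0$. An integration by parts gives
$\langle c\varphi,C\theta'\rangle=\int(\delta+\nu\zeta)c^2\theta'\varphi_x\,dx$.
For $E=0$ the minimization in (\ref{D1}) is therefore pointwise in
$\varphi_x$, and for arbitrary elastic constants
\begin{equation}
D_1=K_2-\frac{1}{\int_0^1\rho\,ds}\int_0^1
\frac{(\delta+\nu\zeta)^2c^2}{K_3s^2+K_2c^2}\,\rho\,ds .\label{bulk}
\end{equation}
By (\ref{AB}), an electric field can only lower $K_c$. For $K_1=K_3=K$ and
$K_2=K\cos^2\Omega$, Eq.~(\ref{bulk}) becomes
\begin{equation}
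D_1=K(1-\Omega\tan\Omega),\qquad\text{so that}\qquad
K_c=0.425\,K\quad(\Omega=0.860).\label{425}
\end{equation}

The next result excludes every instability, including those of finite
amplitude, at a twist constant not much larger than this.

{\it Let $K_1\le K_3\le4K_1$, $K_2\ge(2K_1+K_3)/6$ and $g\ge0$. The straight
wall has the least energy per unit area among all smooth director fields that
are periodic in $y$ and $z$ and tend exponentially, with their gradient, to
$\pm\vec e_x$ as $x\to\pm\infty$.}

We add null Lagrangians to the energy, a method used for other wall problems
in \cite{jin,ignat}. The energy increases with $K_2$ and $g$, while that of
the straight wall does not change. We may thus assume $g=0$ and
$1-\delta=\delta+\nu/3$, so that $\delta\ge0$. Up to the saddle-splay
divergence and a constant, the integrand of (\ref{frank}) is
\[
{\cal E}=|\nabla\vec n|^2-\delta(\vec n\cdot\nabla\times\vec n)^2
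+\nu|(\vec n\cdot\nabla)\vec n|^2+1-n_x^2 .
\]
Write $\vec n=s\vec e_x+c\,\vec a$, now with $s=\sin\vartheta$,
$c=\cos\vartheta$ and $\vec a=(0,\sin\varphi,\cos\varphi)$. Let
$\vec b=\partial_\varphi\vec a$, and let the subscripts $a,b$ denote
derivatives along these two vectors. Then
$|\nabla\vec n|^2=|\nabla\vartheta|^2+c^2|\nabla\varphi|^2$ and
\[
\vec n\cdot\nabla\times\vec n=c^2\varphi_x-sc\varphi_a-\vartheta_b,\qquad
|(\vec n\cdot\nabla)\vec n|^2=(s\vartheta_x+c\vartheta_a)^2
+c^2(s\varphi_x+c\varphi_a)^2 .
\]
Put $R=\vartheta_x-c\rho$ and
\[
{\cal N}=\nabla\cdot(\zeta\rho c^3\vec a)
-\zeta c^2(\vartheta_x\varphi_b-\vartheta_b\varphi_x)
=-sc^2\rho\,\vartheta_a-\zeta c^2(R\varphi_b-\vartheta_b\varphi_x).
\]
The integral of ${\cal N}$ vanishes. In the first expression, $\zeta$ is a
smooth function of $n_x$, so the first term is the divergence of a smooth
field. The second term consists of the pull-backs, to the $(x,y)$ and $(x,z)$
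planes, of $\zeta n_z$ and $\zeta n_y$ times the area form of the sphere.
These two forms have zero integral over the sphere and are therefore exact.
Expanding the squares,
\begin{align*}
{\cal E}+2\nu{\cal N}={}&2\sqrt\kappa\,s_x
+\big[R^2+\vartheta_a^2+c^2\varphi_b^2+\nu(sR+c\vartheta_a)^2
-2\nu\zeta c^2R\varphi_b\big]\\
&+\big[L^2+\vartheta_b^2-\delta(c^2\varphi_x-sc\varphi_a-\vartheta_b)^2
+\nu c^2(s\varphi_x+c\varphi_a)^2+2\nu\zeta c^2\varphi_x\vartheta_b\big],
\end{align*}
where $L=c\,(\varphi_x^2+\varphi_a^2)^{1/2}$. The first bracket is
nonnegative because $\nu\zeta\le1$. The second is at least
\[
(1-\delta)(L^2+\vartheta_b^2)-2(\delta+\nu/3)L|\vartheta_b|\ge0 .
\]
On the set $c=0$, where the angles are singular, $\nabla\vec n=0$ almost
everywhere and nothing is contributed. The energy per unit area is thus at
least $\int_{-1}^1\sqrt\kappa\,ds$. The straight wall attains this value,
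since it makes both brackets vanish.

Below this bound, it remains to show that $K_c$ is the true threshold.

{\it Let $K_1\le K_3\le2K_1$, $K_2\ge0.36K_1$ and $g\ge0$. The wall is
linearly stable against $z$-independent perturbations of every wave number if
and only if $K_2\ge K_c$, and $D_3>0$ at $K_2=K_c$. For $E=0$ one has
$0.36K_1<K_c\le(2K_1+K_3)/6$, so the lower bound on $K_2$ can be dropped.}

In view of the preceding result, we may assume $\frac13\le\delta\le0.64$. The
proof rests on the inequality
\begin{equation}
\|C\alpha\|^2\le0.98\,A(\alpha)\qquad\text{for }\alpha\perp\theta' .
\label{gap}
\end{equation}
Granting it, write a general perturbation as $\alpha=p\theta'+\tilde\alpha$
with $\tilde\alpha\perp\theta'$. Since $B\ge0$, and since the even part of $v$
is orthogonal to $C\theta'$, Eq.~(\ref{D1}) gives
\[
B(v)+2qp\langle v,C\theta'\rangle+q^2p^2K_2M\ge q^2p^2MD_1 .
\]
The other terms of (\ref{Q}) are at least
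\[
A(\tilde\alpha)+2q\langle v,C\tilde\alpha\rangle+q^2\|v\|^2
\ge A(\tilde\alpha)-\|C\tilde\alpha\|^2\ge0 .
\]
Hence $D_1\ge0$ implies $Q_q\ge0$ for all $q$, and the converse is contained
in (\ref{Kc}). Equations (\ref{D3}) and (\ref{gap}) also give
$MD_3\ge0.02\|v_1\|^2>0$.

To prove (\ref{gap}), it suffices by density to take $\alpha=\theta'u(s)$ of
compact support. All integrals are now over $-1<s<1$. The constraint is
$\int\rho u=0$, and
\[
A=\int\rho c^4u_s^2,\qquad
\|C\alpha\|^2=\int\rho^3c^2\big(msu-\delta c^2u_s\big)^2,\qquad
m=2\delta+\nu+\delta(1+\nu)\rho^2 .
\]
Integrating the cross term by parts,
\[
A-\|C\alpha\|^2=\int\frac{1-\delta^2+(\nu+\delta^2)s^2}{\kappa^{3/2}}\,
c^4u_s^2-\int Vu^2,\qquad
V=\rho^3c^2m^2s^2+\delta(\rho^3c^4ms)_s .
\]
The fraction exceeds $0.59$ at $s^2=0$ and at $s^2=1$. It does so in between
as well, because its numerator is affine and its denominator convex in $s^2$.
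Next, $\rho^3m$ decreases with $|s|$, so that
\[
V\le\rho^3c^2m\,[\delta+(m-5\delta)s^2].
\]
Here $m\le3\delta+\nu+\delta\nu\le3.56$ and $m-5\delta\le\nu(1-\delta)$. The
bracket is thus at most $0.64(1+\frac32\nu s^2)\le0.64\kappa^{3/2}$, and
$V\le2.28c^2$. Set $I=\int c^4u_s^2\ge A$. We show below that
\begin{equation}
\int c^2u^2\le I/4 .\label{poinc}
\end{equation}
It follows that $A-\|C\alpha\|^2\ge(0.59-0.57)I\ge0.02A$, which is
(\ref{gap}).

The even and odd parts of $u$ can be treated separately in (\ref{poinc}). The
Gegenbauer problem $-(c^4u_s)_s=\mu c^2u$ has eigenvalues $0,4,10,\dots$,
with eigenfunctions of alternating parity. This settles the odd part. For
even $u$ it gives $\int c^2u^2\le\frac43\bar u^2+I/10$, where
$\bar u=\frac34\int c^2u$. Put $\hat\rho=\rho/\int\rho$ and
$\Pi(s)=\int_0^s(\frac34c^2-\hat\rho)$. The constraint yields
$\bar u=-\int\Pi u_s$. On $[0,1]$ we have $0\le\Pi\le sc^2/4$. The lower
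bound holds because $\Pi(0)=\Pi(1)=0$ and $\hat\rho/c^2$ increases. The upper
bound holds because $\hat\rho$ does not increase, so that
$\int_0^s\hat\rho\ge s/2$. By the Cauchy-Schwarz inequality,
$\bar u^2\le I/24$. Since $\frac1{18}+\frac1{10}<\frac14$, (\ref{poinc}) is
proved.

Finally, let $E=0$. Both $\rho$ and $c^2/(K_3s^2+K_2c^2)$ are nonincreasing on
$[0,1]$. Chebyshev's inequality in (\ref{bulk}), followed by the
Cauchy-Schwarz inequality, gives
\[
D_1\le K_2-\delta^2\int_0^1\frac{c^2\,ds}{K_3s^2+K_2c^2}
\le K_2-\frac{10\,\delta^2}{3(K_3+4K_2)} .
\]
This is negative at $K_2=0.36$ for $K_3\le2$, which ends the proof.

The nonlinear coefficient is also explicit when $K_1=K_3$ and $E=0$. For a
wall that depends on $x+py$, minimizing ${\cal E}$ over the parametrization
$\vartheta(x)$ leaves $\sigma=\min\int c\sqrt\Theta\,d\vartheta$, with
\[
\Theta=(1+p^2)(1+c^2\varphi_\vartheta^2)
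-\delta\big(c^2\varphi_\vartheta-p\cos\varphi
-p\,sc\,\varphi_\vartheta\sin\varphi\big)^2 .
\]
The minimizer is $\varphi=-p\Phi+O(p^3)$, where $\Phi=\int_0^\vartheta
W\,d\vartheta$ and $W=\delta/(1-\delta c^2)$. By stationarity, its $O(p^3)$
part does not affect $\sigma$ at order $p^4$. Substitution gives
\[
\Theta=1+p^2(1-W)+p^4\big[W(\Phi-scW)^2+c^2W^2(1-s^2W)\big]+O(p^6),
\]
and, as $M=2$,
\begin{equation}
D_2=K\int_0^1\Big[6W(\Phi-scW)^2+6c^2W^2(1-s^2W)-\tfrac32(1-W)^2\Big]ds .
\label{D2}
\end{equation}
At threshold $\delta=0.575$, so that $W\ge\delta$, $s^2W\le\delta$ and
$|1-W|\le1-\delta$. Therefore
\[
D_2/K\ge4\delta^2(1-\delta)-\tfrac32(1-\delta)^2>0.28 .
\]
The coefficients involve only odd functions $v$, on which $B$ is coercive.
They vary continuously with $K_3$ and $g$, so $D_2$ remains positive for
$K_3$ near $K_1$ and for a weak electric field. Such a field also damps the
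neutral rotation about $\vec H$. Equation (\ref{CH}) then describes a
supercritical zig-zag far from the Fr\'eedericksz transition.

These results bear on the experiments of \cite{ccg}. The constants quoted
there for 5CB are $K_1=6.3$, $K_2=4.1$ and $K_3=8.4$, in units of $10^{-7}$
dyn. They give $(2K_1+K_3)/6=3.5<K_2$. In the thick-cell limit and in uniform
fields, the straight wall of this material is thus an absolute minimum of the
energy. The observed zig-zag must rely on something else, such as the finite
thickness, the distortion of the electric field, or a twist constant smaller
than the quoted one. We have not determined which. Formula (\ref{Kc}) allows
the first possibility to be tested.

In conclusion, the zig-zag threshold of an Ising wall is given at every field
by the variational formula (\ref{Kc}). Near the Fr\'eedericksz transition, the
linear problem is solved at all wave numbers, and the Cahn-Hilliard
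coefficients are those of (\ref{coef}). Far from it, the threshold follows
from (\ref{bulk}), and we have shown that it is sharp for $K_1\le K_3\le2K_1$
among perturbations independent of $z$. We have not evaluated (\ref{Kc}) at
intermediate fields, and in the thick cell we have proved $D_2>0$ only for
nearly equal splay and bend constants and weak electric fields.

\end{document}
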